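\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathbb{V}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\In}{{?}}
\newcommand{\Out}{{!}}
\newcommand{\End}{\mathsf{end}}
\newcommand{\Win}{\Out\End}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\with}{\mathbin{\#}}
\newcommand{\sub}{\leqslant}
\newcommand{\wl}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Fair}{\mathsf{Fair}}
\newcommand{\May}{\mathsf{May}}
\newcommand{\Ind}[1]{\mathsf{Ind}\llbracket #1\rrbracket}
\newcommand{\CoInd}[1]{\mathsf{CoInd}\llbracket #1\rrbracket}
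\newcommand{\Gen}[1]{\mathsf{Gen}\llbracket #1\rrbracket}
\newcommand{\is}[1]{\mathcal{#1}}
\newcommand{\cois}[1]{\mathcal{#1}_{\mathsf{co}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rn}[1]{\textnormal{\textsc{[#1]}}}
\newcommand{\Rule}[2]{\begin{array}{c}#1\\\hline #2\end{array}}
\newcommand{\Corule}[2]{\begin{array}{c}#1\\\hline\hline #2\end{array}}

\title[A Short Proof of the Characterization of Fair Subtyping]
{A Short Proof of the Characterization of Fair Subtyping for Binary Session Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fair subtyping is the refinement of session types that preserves a client's
ability to reach success. Ciccone and Padovani proved that it is captured by
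the ordinary subtyping rules together with one corule. We give a short,
self-contained proof of their theorem for arbitrary session types, including
non-regular and infinitely branching ones. The proof gives a separate meaning
to each half of the inference system. The rules transfer one step of
compliance from one server to another. The corule, read inductively, says that
every client fairly compliant with the first server \emph{may} succeed with
the second. The counterexample needed for completeness is the prefix tree of
the traces on which the corule fails. Soundness and completeness, for ordinary
and fair subtyping alike, then follow from one fixed-point argument.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}

When a server is replaced by another one, its clients have two expectations.
The first concerns \emph{safety}: the interaction should not get stuck before
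the client is done. The second concerns \emph{liveness}: whatever has happened
so far, the client should still have a way to finish. For protocols described
by session types~\cite{Honda93}, the first expectation is met by the usual
coinductive subtyping~\cite{GayHole05}, which lets the new server accept more
messages and send fewer. The second is not, because a message that is no
longer sent may be the one a client is waiting for. The relation that meets
both is \emph{fair subtyping}~\cite{Padovani13,Padovani16}.

Fair subtyping is defined by quantifying over all clients, so one wants a
description that mentions only the two servers. Ciccone and
Padovani~\cite{CP} give one as a \emph{Generalized Inference System}
(GIS)~\cite{ADZ17,Dagnino19}, in which coinductive derivations are confined to
a set defined inductively with the help of \emph{corules}. Their main theorem,
restated below as Theorem~\ref{thm:main}, says that four rules derive exactly
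subtyping, and that with one added corule they derive exactly fair subtyping.

The hard part of their proof is to show that fair subtyping lies within the
inductive bound. They first prove that the corule subsumes the four rules.
They then characterize its negation by a coinductive predicate called
divergence. Finally, for two types that diverge and are related by ordinary
subtyping, they build a discriminating client by corecursion. Soundness is a
separate argument that splits, replays and recombines reduction sequences.

In this paper we prove the same theorem from two observations.
\begin{description}
\item[The rules] They carry one step of compliance from one server to the
other (Lemma~\ref{lem:rules}). This fact is insensitive to fairness, so it is
proved once for both relations.
\item[The corule] The inductive bound contains $T \sub S$ exactly when every
client that is fairly compliant with $T$ has \emph{some} successful
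interaction with $S$ (Lemma~\ref{lem:corule}). If the corule fails, the traces
on which it fails already form the discriminating client. The only thing to
verify is that their prefixes are closed under the outputs of $T$.
\end{description}
Both directions of both characterizations follow from these lemmas in a few
lines. We need no subsumption lemma, no divergence predicate and no subtyping
hypothesis in the construction of the client. No result of~\cite{CP} is
assumed.

\subsection*{Structure of the paper}
Sections~\ref{sec:gis} and~\ref{sec:types} fix the notation for GISs and
session types. Section~\ref{sec:compliance} describes compliance and fair
compliance as fixed points of one operator, and Section~\ref{sec:subtyping}
proves the main theorem. Section~\ref{sec:others}, which the main proof does
not use, recovers the two simpler characterizations of~\cite{CP}.
Section~\ref{sec:conclusion} discusses earlier work.

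%======================================================================
\section{Generalized Inference Systems}
\label{sec:gis}

An \emph{inference system} $\is{I}$ is a set of rules over a fixed universe of
judgments. Each rule has a conclusion and a possibly infinite set of premises.
The \emph{inference operator} $F_{\is{I}}$ maps a set $\cJ$ of judgments to
the set of conclusions of the rules whose premises all lie in $\cJ$. We call
$\cJ$ \emph{closed} under $\is{I}$ if $F_{\is{I}}(\cJ) \subseteq \cJ$, and
\emph{consistent} with $\is{I}$ if $\cJ \subseteq F_{\is{I}}(\cJ)$. As
$F_{\is{I}}$ is monotone, intersections of closed sets are closed and unions
of consistent sets are consistent. So the following sets exist.

\begin{definition}[interpretations]
\label{def:gis}
$\Ind{\is{I}}$ is the least set closed under $\is{I}$, and $\CoInd{\is{I}}$ is
the greatest set consistent with $\is{I}$. Given a second inference system
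$\cois{I}$, whose elements are called \emph{corules}, $\Gen{\is{I},\cois{I}}$
is the greatest subset of $\Ind{\is{I} \cup \cois{I}}$ that is consistent with
$\is{I}$.
\end{definition}

By the Knaster--Tarski theorem, the first two sets are the least and the
greatest fixed point of $F_{\is{I}}$, which is how they are introduced
in~\cite{CP}. Corules are drawn with a double line.

%======================================================================
\section{Syntax and Semantics of Session Types}
\label{sec:types}

Fix a set $\V$ of \emph{values}, of any size. A \emph{polarity} $p$ is either
$\In$ (input) or $\Out$ (output), and $\co{p}$ is the other polarity.

\begin{definition}[session types]
\emph{Session types} $R$, $S$, $T$ are the finite or infinite trees generated
by
\[
  T ::= \nil \;\mid\; p\{x : T_x\}_{x \in \V}.
\]
For $T \neq \nil$ we write $T_x$ for its continuation after $x$, and we call
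$\dom(T) = \{x \mid T_x \neq \nil\}$ its \emph{domain}.
\end{definition}

In $p\{x : T_x\}_{x \in X}$ the continuations outside $X$ are $\nil$. We write
$pX.T$ when all continuations in $X$ equal $T$, and $px.T$ when moreover $X =
\{x\}$. The type of polarity $p$ with empty domain is $p\,\End$. The operator
$+$ merges two types with the same polarity and disjoint domains.

An \emph{action} $\alpha$ has the form $px$, and its complement $\co\alpha$ is
$\co{p}x$. The transitions of a session type are
\[
  \In\{x : T_x\}_{x \in \V} \xrightarrow{\In y} T_y \quad (y \in \V),
  \qquad\qquad
  \Out\{x : T_x\}_{x \in \V} \xrightarrow{\Out y} T_y \quad (T_y \neq \nil).
\]
Thus a receiver takes every value, possibly becoming $\nil$, while a sender
chooses from its domain. Neither $\nil$ nor $\Win$ has transitions. We use
$\varphi$, $\psi$, $\chi$ for finite strings of actions, $\varepsilon$ for the
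empty string and $\leq$ for the prefix order. We write $T \wl{\varphi} T'$ for
a sequence of transitions labeled by $\varphi$. The string $\co\varphi$ is
obtained by complementing each action of $\varphi$.

\begin{definition}[traces and residuals]
If $T \wl{\varphi} T' \neq \nil$, then $\varphi$ is a \emph{trace} of $T$ and
$T(\varphi) = T'$ is the \emph{residual} of $T$ after $\varphi$. The set of
traces of $T$ is $\tr(T)$.
\end{definition}

Residuals are unique and $\tr(T)$ is closed under prefixes. For $\psi \in
\tr(T)$ we have $\chi \in \tr(T(\psi))$ if and only if $\psi\chi \in \tr(T)$,
and then $T(\psi)(\chi) = T(\psi\chi)$.

%======================================================================
\section{Compliance}
\label{sec:compliance}

A \emph{session} $R \with T$ pairs a client $R$ with a server $T$. It reduces
by synchronization:
\[
  R \with T \to R' \with T'
  \quad\text{if } R \xrightarrow{\co\alpha} R' \text{ and }
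  T \xrightarrow{\alpha} T' \text{ for some } \alpha .
\]
Let $\Rightarrow$ be the reflexive and transitive closure of $\to$. The
session $R \with T$ is \emph{successful} if $R = \Win$ and $T \neq \nil$. A
successful session does not reduce.

\begin{definition}[compliance]
A session belongs to
\begin{itemize}
\item $\Comp$ if every irreducible session reachable from it is successful;
\item $\May$ if some session reachable from it is successful;
\item $\Fair$ if every session reachable from it belongs to $\May$.
\end{itemize}
We say that $R$ is \emph{compliant} with $T$ if $R \with T \in \Comp$, and
\emph{fairly compliant} with $T$ if $R \with T \in \Fair$.
\end{definition}

Note that $R \with T \in \May$ if and only if $R \wl{\co\varphi} \Win$ for
some $\varphi \in \tr(T)$.

\begin{example}
\label{ex:running}
For two distinct values $a$ and $b$, let
\begin{align*}
  T &= \In a.(\Out a.T + \Out b.\In\End)
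       + \In b.(\Out a.\In\End + \Out b.\In\End), \\
  S &= \In a.\Out a.S + \In b.\Out a.\In\End, \\
  R &= \Out a.(\In a.R + \In b.\Win).
\end{align*}
The client $R$ repeats the request $a$ until it gets the answer $b$. It is
fairly compliant with $T$. It is also compliant with $S$, but $R \with S
\notin \May$ because $S$ never answers $b$.
\end{example}

Following Murgia~\cite{Murgia19}, for a set $\cY$ of sessions we let
$\Phi(\cY)$ consist of the successful sessions and of the reducible sessions
whose one-step reducts all lie in $\cY$. The operator $\Phi$ is monotone.
Explicitly, $R \with T \in \Phi(\cY)$ if and only if
\begin{equation}
\label{eq:phi}
\parbox{0.85\textwidth}{either $R = \Win$ and $T \neq \nil$, or $R$ and $T$
have opposite polarities, the domain $Z$ of the sender is non-empty, and
$R_x \with T_x \in \cY$ for every $x \in Z$.}
\end{equation}
Here the \emph{sender} is whichever of $R$ and $T$ has polarity $\Out$.

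\begin{lemma}
\label{lem:compliance}
$\Comp$ is the greatest set $\cY$ with $\cY \subseteq \Phi(\cY)$, and $\Fair$
is the greatest such set included in $\May$. Both are fixed points of $\Phi$,
and $\Phi(\May) \subseteq \May$.
\end{lemma}

\begin{proof}
The inclusion $\cY \subseteq \Phi(\cY)$ says that $\cY$ is closed under
reduction and that its irreducible members are successful. By definition,
$\Comp$ is the greatest set with these two properties. Also by definition,
$\Fair$ is the greatest subset of $\May$ with the first property, and every
subset of $\May$ has the second. The inclusion $\Phi(\May) \subseteq \May$ is
immediate. Finally, by monotonicity $\Phi(\Comp)$ and $\Phi(\Fair)$ satisfy
$\cY \subseteq \Phi(\cY)$, and $\Phi(\Fair) \subseteq \May$. By maximality
they equal $\Comp$ and $\Fair$.
\end{proof}

%======================================================================
\section{Subtyping}
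\label{sec:subtyping}

\begin{definition}[subtyping and fair subtyping]
$T$ is a \emph{subtype} of $S$ if every client compliant with $T$ is compliant
with $S$. It is a \emph{fair subtype} of $S$ if every client fairly compliant
with $T$ is fairly compliant with $S$.
\end{definition}

It pays to let the guarantee on $S$ differ from the assumption on $T$. For
sets $\cX$ and $\cY$ of sessions, define the set of judgments
\[
  \cX \multimap \cY \;=\;
  \{\, T \sub S \mid
  \text{for all } R,\ R \with T \in \cX \text{ implies } R \with S \in \cY \,\}.
\]
This set grows with $\cY$. Subtyping is $\Comp \multimap \Comp$ and fair
subtyping is $\Fair \multimap \Fair$.

\begin{table}[ht]
\begin{gather*}
  \rn{s-nil}\ \Rule{}{\nil \sub S}
  \qquad\qquad
  \rn{s-end}\ \Rule{}{p\,\End \sub S}\ \ S \neq \nil
  \\[1ex]
  \rn{s-inp}\
  \Rule{T_x \sub S_x \quad (\forall x \in X)}
       {\In\{x : T_x\}_{x \in X} \sub \In\{x : S_x\}_{x \in Y}}
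  \ \ \emptyset \neq X \subseteq Y
  \\[1ex]
  \rn{s-out}\
  \Rule{T_x \sub S_x \quad (\forall x \in Y)}
       {\Out\{x : T_x\}_{x \in X} \sub \Out\{x : S_x\}_{x \in Y}}
  \ \ \emptyset \neq Y \subseteq X
  \\[1ex]
  \rn{s-converge}\
  \Corule{\forall \varphi \in \tr(T) \setminus \tr(S) :
          \exists \psi \leq \varphi,\ x \in \V :
          T(\psi\Out x) \sub S(\psi\Out x)}
         {T \sub S}
\end{gather*}
\caption{The rules $\is{F}$ and the corule $\cois{F}$ of~\cite{CP}.}
\label{tab:sub}
\end{table}

Table~\ref{tab:sub} shows the GIS of Ciccone and Padovani. We write $F$ for
the inference operator of the four rules. In \rn{s-inp} and \rn{s-out}, the
sets $X$ and $Y$ are the domains of the two types. This is the intended
reading, since otherwise \rn{s-out} would derive $\Out a.\In\End \sub \Win$
from $\nil \sub \nil$. In the corule, both residuals must exist.

\subsection{The rules}

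\begin{lemma}
\label{lem:rules}
Let $\cX$ be a fixed point of $\Phi$. Then:
\begin{enumerate}
\item $F(\cX \multimap \cY) \subseteq \cX \multimap \Phi(\cY)$ for every set
$\cY$ of sessions;
\item $\cX \multimap \cX \subseteq F(\cX \multimap \cX)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $R$ \emph{suits} $T$ if $R \with T \in \cX$. As $\cX = \Phi(\cX)$,
this is equivalent to~\eqref{eq:phi} with $\cX$ in place of $\cY$. In
particular $\nil$ suits nothing, nothing suits $\nil$, and $\Win$ suits every
other type.

(1) Let $T \sub S$ be the conclusion of a rule with premises in $\cX \multimap
\cY$, and let $R$ suit $T$. Then the rule is not \rn{s-nil}, so $S \neq \nil$.
If $R = \Win$, then $R \with S$ is successful and we are done. Otherwise $R$
and $T$ have opposite polarities, and $R_x$ suits $T_x$ for all $x$ in the
domain $Z \neq \emptyset$ of the sender. Hence $Z \subseteq \dom(T)$, which
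excludes \rn{s-end}. So $S$ has the polarity of $T$. The domain $Z'$ of the
sender of $R \with S$ is $Z$ in the case of \rn{s-inp}, and it is $\dom(S)
\subseteq \dom(T) = Z$ in the case of \rn{s-out}. In both cases $\emptyset
\neq Z' \subseteq Z$, and $T_x \sub S_x$ is a premise for each $x \in Z'$.
Thus $R_x \with S_x \in \cY$ for each $x \in Z'$, that is, $R \with S \in
\Phi(\cY)$.

(2) Suppose that every client that suits $T$ suits $S$. If $T = \nil$, use
\rn{s-nil}. Otherwise the client $\Win$ shows that $S \neq \nil$, and if
$\dom(T) = \emptyset$ we use \rn{s-end}. In the remaining case take any $x \in
\dom(T)$ and any $R$ that suits $T_x$.
\begin{itemize}
\item If $T$ is an input, then $\Out x.R$ suits $T$, hence $S$. So $S$ is an
input and $R$ suits $S_x$. In particular $x \in \dom(S)$.
\item If $T$ is an output, then $\In x.R + \In(\dom(T) \setminus \{x\}).\Win$
suits $T$, hence $S$. So $S$ is an output with $\emptyset \neq \dom(S)
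\subseteq \dom(T)$, and $R$ suits $S_x$ if $x \in \dom(S)$.
\end{itemize}
For each $x \in \dom(T)$ there is at least one such $R$, namely $\Win$, so the
side condition of \rn{s-inp} or \rn{s-out} holds. Since $R$ was arbitrary, the
premises of that rule lie in $\cX \multimap \cX$.
\end{proof}

\subsection{The corule}

Given a set $\cJ$ of judgments, call $\psi$ a \emph{$\cJ$-checkpoint} of $T
\sub S$ if, for some $x$,
\[
  \psi\Out x \in \tr(T) \cap \tr(S)
  \qquad\text{and}\qquad
  \bigl(T(\psi\Out x) \sub S(\psi\Out x)\bigr) \in \cJ .
\]
Every checkpoint is a trace of $S$. The corule derives $T \sub S$ from
premises in $\cJ$ exactly when every trace in $\tr(T) \setminus \tr(S)$ has a
$\cJ$-checkpoint among its prefixes.

\begin{lemma}
\label{lem:corule}
$\Ind{\is{F} \cup \cois{F}} = \Fair \multimap \May$.
\end{lemma}

\begin{proof}
Call the left-hand side $\cK$ and the right-hand side $\cP$.

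\smallskip
\emph{Proof of $\cK \subseteq \cP$.}
It suffices to show that $\cP$ is closed under the rules and the corule. For
the rules, Lemmas~\ref{lem:compliance} and~\ref{lem:rules}(1) give $F(\cP)
\subseteq \Fair \multimap \Phi(\May) \subseteq \cP$.

Now let the corule derive $T \sub S$ from premises in $\cP$, and let $R \with
T \in \Fair$. Choose $\varphi \in \tr(T)$ with $R \wl{\co\varphi} \Win$. If
$\varphi \in \tr(S)$, then $R \with S \in \May$. Otherwise $\varphi$ has a
prefix $\psi$ that is a $\cP$-checkpoint, say with value $x$. This prefix is
proper because $\psi \in \tr(S)$. As $T(\psi)$ is an output, the next action
of $\varphi$ is an output. So after $\co\psi$ the client is an input, and it
can receive $x$. If $R'$ is the resulting client, then
\[
  R \with T \Rightarrow R' \with T(\psi\Out x)
  \qquad\text{and}\qquad
  R \with S \Rightarrow R' \with S(\psi\Out x).
\]
The first reduct is in $\Fair$, so the second is in $\May$ by the choice of
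$\psi$ and $x$. Hence $R \with S \in \May$.

\smallskip
\emph{Proof of $\cP \subseteq \cK$.}
From now on ``checkpoint'' means $\cK$-checkpoint. An \emph{escape} of $T \sub
S$ is a trace in $\tr(T) \setminus \tr(S)$ with no checkpoint among its
prefixes. Since $\cK$ is closed under the corule, every judgment outside $\cK$
has an escape.

Fix a judgment $T \sub S$ outside $\cK$ and let $A$ be the set of prefixes of
its escapes, so that $\varepsilon \in A \subseteq \tr(T)$. We claim that $A$
is closed under the outputs of $T$:
\begin{equation}
\label{eq:closure}
  \psi \in A \ \text{ and } \ \psi\Out x \in \tr(T)
  \quad\text{imply}\quad \psi\Out x \in A .
\end{equation}
Indeed, no prefix of $\psi$ is a checkpoint. If $\psi\Out x \notin \tr(S)$,
then $\psi\Out x$ is not a checkpoint either, so it is an escape. If $\psi\Out
x \in \tr(S)$, then $T(\psi\Out x) \sub S(\psi\Out x)$ is outside $\cK$,
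because $\psi$ is not a checkpoint. This judgment therefore has an escape
$\chi$. Its checkpoints are exactly the $\chi'$ such that $\psi\Out x\,\chi'$
is a checkpoint of $T \sub S$. So $\psi\Out x\,\chi$ is an escape of $T \sub
S$, and the claim follows.

We now read the prefix tree of the escapes as a client. Its subtree at $\psi$
is
\[
  R^\psi =
  \begin{cases}
    \nil & \text{if } \psi \notin A, \\
    \Win & \text{if $\psi$ is an escape}, \\
    \co{p}\{x : R^{\psi\,px}\}_{x \in \V}
      & \text{otherwise, where $p$ is the polarity of $T(\psi)$}.
  \end{cases}
\]
Every transition of $R^\psi$ has the form $R^\psi \xrightarrow{\co\alpha}
R^{\psi\alpha}$, and this transition exists whenever $\psi\alpha \in A$ and
$\psi$ is not an escape. In particular, $R^\psi = \Win$ only if $\psi$ is an
escape. No escape is a trace of $S$, so $R^\varepsilon \with S \notin \May$.

On the other hand, consider the sessions $R^\psi \with T(\psi)$ with $\psi \in
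A$. Each of them is in $\May$: follow an escape that extends $\psi$, and stop
at the first escape met. They are also closed under reduction, because $\psi
\alpha \in A$ for each action $\alpha$ that the server performs in a
reduction. If $\alpha$ is an output, this is~\eqref{eq:closure}. If $\alpha$
is an input, then the client is the sender, so $R^{\psi\alpha} \neq \nil$.
Therefore $R^\varepsilon \with T \in \Fair$, and $T \sub S$ is outside $\cP$.
\end{proof}

\begin{example}
In Example~\ref{ex:running}, the traces of $T$ missing from $S$ are $(\In
a\,\Out a)^k\,\In a\,\Out b$ and $(\In a\,\Out a)^k\,\In b\,\Out b$ for $k
\geq 0$. Those of the second kind pass through the checkpoint $(\In a\,\Out
a)^k\,\In b$, where the output $\Out a$ leads to $\In\End \sub \In\End$. Those
of the first kind are the escapes, and their prefix tree is the client $R$ of
that example.
\end{example}

\subsection{Soundness and completeness}

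\begin{theorem}[Ciccone and Padovani~{\cite[Section 6]{CP}}]
\label{thm:main}
For all session types $T$ and $S$:
\begin{enumerate}
\item $T$ is a subtype of $S$ if and only if $(T \sub S) \in \CoInd{\is{F}}$;
\item $T$ is a fair subtype of $S$ if and only if
$(T \sub S) \in \Gen{\is{F},\cois{F}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For item~(1), let $\cX = \Comp$ and let $\cB$ be the set of all sessions. For
item~(2), let $\cX = \Fair$ and $\cB = \May$. Then $\cX \multimap \cB$ is the
set of all judgments in the first case, and it is $\Ind{\is{F} \cup \cois{F}}$
in the second, by Lemma~\ref{lem:corule}. So both items say that
\[
  \cX \multimap \cX \text{ is the greatest set } \cJ \text{ such that }
  \cJ \subseteq F(\cJ) \text{ and } \cJ \subseteq \cX \multimap \cB .
\]
By Lemma~\ref{lem:compliance}, $\cX$ is a fixed point of $\Phi$ included in
$\cB$. By Lemma~\ref{lem:rules}(2), then, $\cX \multimap \cX$ is such a set.
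Let $\cJ$ be any such set, and put
\[
  \cY = \{\, R \with S \mid R \with T \in \cX \text{ and }
  (T \sub S) \in \cJ \text{ for some } T \,\}.
\]
This is the least set of sessions with $\cJ \subseteq \cX \multimap \cY$.
Hence $\cY \subseteq \cB$. Moreover, by Lemma~\ref{lem:rules}(1),
\[
  \cJ \subseteq F(\cJ) \subseteq F(\cX \multimap \cY)
  \subseteq \cX \multimap \Phi(\cY),
\]
so $\cY \subseteq \Phi(\cY)$. Lemma~\ref{lem:compliance} now gives $\cY
\subseteq \cX$, and therefore $\cJ \subseteq \cX \multimap \cX$.
\end{proof}

\begin{remark}
The second half of the proof of Lemma~\ref{lem:corule} uses only the closure
of $\cK$ under the corule, so it also applies to $\Ind{\cois{F}}$. Thus
\[
  \Fair \multimap \May \;\subseteq\; \Ind{\cois{F}}
  \;\subseteq\; \Ind{\is{F} \cup \cois{F}} \;=\; \Fair \multimap \May .
\]
The equality $\Ind{\cois{F}} = \Ind{\is{F} \cup \cois{F}}$, which is a step of
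the proof in~\cite{CP}, is here a by-product.
\end{remark}

%======================================================================
\section{Fair Compliance and Fair Termination}
\label{sec:others}

Ciccone and Padovani also characterize compliance, fair compliance and fair
termination, using the systems in Table~\ref{tab:others}. Their proofs are
already short, and we claim no improvement on them. We include the arguments
so that all three theorems of~\cite{CP} are covered. A trace of $T$ is
\emph{maximal} if it has no proper extension in $\tr(T)$, and $T$ is
\emph{fairly terminating} if each of its traces extends to a maximal one.

\begin{table}[ht]
\small
\begin{gather*}
  \Rule{}{\Win \dashv T}\ T \neq \nil
  \qquad\qquad
  \Corule{R \dashv T}{px.R + R' \dashv \co{p}x.T + T'}
  \\[1ex]
  \Rule{R_x \dashv T_x \quad (\forall x \in X)}
       {\In\{x : R_x\}_{x \in \V} \dashv \Out\{x : T_x\}_{x \in X}}
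  \ X \neq \emptyset
  \qquad
  \Rule{R_x \dashv T_x \quad (\forall x \in X)}
       {\Out\{x : R_x\}_{x \in X} \dashv \In\{x : T_x\}_{x \in \V}}
  \ X \neq \emptyset
  \\[2ex]
  \Rule{}{\nil{\Downarrow}}
  \qquad
  \Rule{T_x{\Downarrow} \quad (\forall x \in \V)}
       {p\{x : T_x\}_{x \in \V}{\Downarrow}}
  \qquad
  \Corule{S{\Downarrow}}{(px.S + T){\Downarrow}}\ S \neq \nil
\end{gather*}
\caption{The systems $\langle\is{C},\cois{C}\rangle$ (first two rows) and
$\langle\is{T},\cois{T}\rangle$ (last row) of~\cite{CP}. The set $X$ is the
domain of the sender.}
\label{tab:others}
\end{table}

\begin{proposition}
Identifying $R \dashv T$ with $R \with T$, we have $\CoInd{\is{C}} = \Comp$
and $\Gen{\is{C},\cois{C}} = \Fair$. Moreover, $T{\Downarrow} \in
\Gen{\is{T},\cois{T}}$ if and only if $T$ is fairly terminating.
\end{proposition}

\begin{proof}
By~\eqref{eq:phi}, the inference operator of $\is{C}$ is $\Phi$, so $\May$ is
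closed under $\is{C}$. It is closed under $\cois{C}$ too: a premise in $\May$
has no $\nil$ component, so it is a reduct of the conclusion. Conversely, a
session in $\May$ is derived from the axiom by one corule for each reduction.
Thus $\Ind{\is{C} \cup \cois{C}} = \May$, and Lemma~\ref{lem:compliance} gives
both equalities.

Next, identify $T{\Downarrow}$ with $T$ and let $M$ consist of $\nil$ and the
types that have a maximal trace. The trace $\varepsilon$ is maximal in
$p\,\End$, and $px\,\varphi$ is maximal in $p\{y : T_y\}_{y \in \V}$ if
$\varphi$ is maximal in $T_x$. So $M$ is closed under $\is{T} \cup \cois{T}$.
Conversely, the rules derive $\nil$ and $p\,\End$, and then every other member
of $M$ is derived by one corule for each action of a maximal trace. Thus
$\Ind{\is{T} \cup \cois{T}} = M$. A set is consistent with $\is{T}$ exactly
when it is closed under taking continuations. So $T \in
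\Gen{\is{T},\cois{T}}$ means that every residual of $T$ has a maximal trace,
which is fair termination.
\end{proof}

%======================================================================
\section{Concluding Remarks}
\label{sec:conclusion}

Fair compliance is the greatest post-fixed point of $\Phi$ inside $\May$. The
map $\Fair \multimap (\cdot)$ takes $\Phi$ to the subtyping rules, in the
sense of Lemma~\ref{lem:rules}, and takes $\May$ to the inductive bound. This
is why fair subtyping is the greatest post-fixed point of the rules inside
that bound. Nothing in the argument depends on regularity, finite branching or
a measure on derivations.

Theorem~\ref{thm:main} and the inference systems are due to Ciccone and
Padovani~\cite{CP}, and are also presented in Ciccone's
thesis~\cite{Ciccone23}. Convergence goes back to
Padovani~\cite{Padovani13,Padovani16}, and so does the idea of refuting fair
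subtyping with a peer that succeeds only on traces missing from the supertype.
When $T$ is an ordinary subtype of $S$, our client $R^\varepsilon$ is in
substance the discriminating client of those works and of~\cite{CP}, and the
first half of Lemma~\ref{lem:corule} follows their explanation of the corule.
What we add is the exact reading of the corule as $\Fair \multimap \May$ for
all pairs of types, and the description of the client by escapes, which
reduces its verification to~\eqref{eq:closure}. These remove the subsumption
lemma, the divergence predicate and the subtyping hypothesis.
Lemma~\ref{lem:rules}(1) replaces the simulation of whole reduction sequences
by a single step.

Related characterizations have since been given for binary~\cite{CP22},
multiparty~\cite{CDP22} and asynchronous~\cite{BPZ25} sessions. They concern
finitely branching types and require all participants to terminate, so they do
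not contain Theorem~\ref{thm:main}. To our knowledge, their completeness
proofs also define a discriminating peer by corecursion on two types already
related by an unfair subtyping.

The other ingredients are known. Murgia~\cite{Murgia19} introduced the
operator $\Phi$ and showed that progress compliance is its greatest fixed
point and that should-testing compliance is a fixed point.
Lemma~\ref{lem:compliance} is a small variation on his results. The one-step
clients of Lemma~\ref{lem:rules}(2) are customary in testing
theories~\cite{DH84} and correspond to the canonical clients of~\cite{CP}.
Tests built from the prefixes of a set of traces appear in the theory of fair
testing of Rensink and Vogler~\cite{RV07}. The proof of
Theorem~\ref{thm:main} from the lemmas follows the pattern of fixed-point
fusion along a Galois connection~\cite{Backhouse02}.

Like the original proof, ours uses the law of excluded middle. Unlike the
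original, it has not been checked in a proof assistant. It also relies on the
fact that $\Win$ complies with every server other than $\nil$, so it would
need changes to handle the symmetric notion of compliance.

\end{document}
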